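\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Bh}{\mathcal{B}(\mathfrak{h})}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Up}{\Upsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\Rz}{\mathbb{R}_{0}^{+}}

\begin{document}

\title{A Short Proof of the Well-Posedness and Asymptotics of the Elliptic
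Operator-Valued Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and M\'etraud introduced a non-linear system of operator-valued
differential equations that diagonalizes quadratic fermionic Hamiltonians.
They proved that it is globally well-posed and determined its limit at
infinite time. We give a short, self-contained proof of these theorems, for
unbounded initial data and with no additional hypothesis. Existence and
regularity come from a single contraction in a Banach algebra. For the
asymptotics, we show that their ellipticity condition is equivalent to a
spectral gap of a block operator whose spectrum is conserved. The gap gives a
linear differential inequality, which is integrated explicitly. The proof also
yields an optimal decay estimate, removes the Hilbert-Schmidt hypothesis from
the exponential convergence, and applies to every Schatten class.
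\end{abstract}

\tableofcontents

\section{Introduction}

A self-adjoint matrix can be diagonalized by letting it evolve under a
suitable differential equation, such as the Toda flow or the flows of Brockett
and Wegner \cite{Brockett,Wegner}. Much of this theory extends to bounded
operators \cite{DLT,BachBru,BoutinRaymond}. The Hamiltonians of quantum field
theory are unbounded, however, and then both the existence and the convergence
of the flow require new arguments.

This paper is concerned with the \emph{elliptic flow} of Bru and M\'etraud
\cite{BM},
\begin{equation}
\partial_t\Up_t=16D_tD_t^{\ast}\ ,\qquad
\partial_tD_t=-2\left(\Up_tD_t+D_t\Up_t^{\top}\right)\ . \label{flow}
\end{equation}
The initial data act on a complex Hilbert space: $\Up_0$ is self-adjoint and
bounded from below, and $D_0$ is bounded. The system is the fermionic analogue
of the hyperbolic flow of Bach and Bru \cite{Memoir}. The main results of
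\cite{BM} are its global well-posedness in the strong and Hilbert-Schmidt
topologies \cite[Theorems 2.2 and 2.3]{BM} and its asymptotics for
$D_0^{\top}=\pm D_0$ \cite[Theorem 2.5]{BM}. The most difficult assertion is
that the flow converges exponentially fast if $D_0$ is Hilbert-Schmidt and, for
some $\mu,\varepsilon>0$,
\begin{equation}
\Up_0+\mu\geq\varepsilon\qquad\text{and}\qquad
\Up_0-\mu+4D_0(\Up_0^{\top}+\mu)^{-1}D_0^{\ast}\geq0\ . \label{ellipse}
\end{equation}
This ellipticity condition allows $\Up_0$ to have negative spectrum, so $D_t$
may grow before it decays.

The proof in \cite{BM} is the only one we know of. Its first part uses the
theory of non-autonomous parabolic equations and adapts several regularity
results of \cite{Memoir}. Its second part propagates (\ref{ellipse}) by means
of two further evolution families, which requires a product rule for unbounded
operators. A differentiation in trace norm then shows that the Hilbert-Schmidt
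norm of $D_t$ is square-integrable, and this is finally improved to
exponential decay.

We replace the first part by one fixed point argument, in a norm that already
controls the time derivative. The second part is replaced by three
observations on the block operator
\begin{equation}
H_t\doteq\begin{pmatrix}\Up_t&2D_t\\ 2D_t^{\ast}&-\Up_t^{\top}\end{pmatrix}\ .
\label{H}
\end{equation}
First, $H_t$ is unitarily equivalent to $H_0$. Secondly, given the first
inequality of (\ref{ellipse}), the second one says exactly that $H_0$ has no
spectrum in $(-\mu,\mu)$. Thirdly, the upper left entry of $H_t^2\geq\mu^2$
reads $\partial_t\Up_t\geq4(\mu^2-\Up_t^2)$. For the bounded operator
$Y_t\doteq(\Up_t+\mu)^{-1}$, this Riccati inequality becomes linear:
\begin{equation}
\partial_tY_t\leq4-8\mu Y_t\ . \label{linear}
\end{equation}
Integrating (\ref{linear}) gives an explicit lower bound on $\Up_t$ that tends
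to $\mu$, and hence the decay of $D_t$ like $\ee^{-4\mu t}$. No trace is taken,
so $D_0$ only has to be bounded. We use no result of \cite{BM,Memoir}. Beyond
elementary operator theory, the tools are the contraction mapping principle,
Gr\"onwall's lemma and the Dyson series of a bounded generator.

Several ideas are borrowed. The representation $D_t=W_tD_0W_t^{\top}$ and the
continuation of the solution by an energy estimate come from \cite{Memoir,BM}.
Our treatment of bounded $\Up_0$ is close to that of \cite{BM}; see also
\cite{BoutinRaymond}. Obtaining time regularity by rescaling time is familiar
for parabolic equations \cite{Angenent}. The isospectrality argument is Lax's
\cite{Lax}, and it is known that a double bracket flow of free fermions
reduces to one of one-particle matrices, see, e.g., \cite{Hastings}. Schur
complements are a standard tool for block operators \cite{Tretter}, and
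changing the sign of one block row is a standard device for saddle point
matrices \cite{BGL}. The substitution that linearizes a Riccati equation is
classical. The contribution of this paper is to recognize (\ref{ellipse}) as a
gap condition and to derive the asymptotics from (\ref{linear}).

In summary, Theorems \ref{thm-strong}, \ref{thm-schatten} and
\ref{thm-asymptotics} below contain, respectively, Theorems 2.2, 2.3 and 2.5 of
\cite{BM}. They are stated in Section \ref{sec-results}, together with an
application. Section \ref{sec-proofs} contains the proofs.

\section{The Elliptic Flow and its Limit\label{sec-results}}

\subsection{Notation and Definitions}

Let $\Rz\doteq[0,\infty)$ and $\Rp\doteq(0,\infty)$. Throughout, $\hh$ is a
non-zero separable complex Hilbert space with an antiunitary involution $\CC$,
and $X^{\top}\doteq\CC X^{\ast}\CC$. On the algebra $\Bh$ of bounded operators,
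transposition is a linear isometry that reverses products and commutes with
taking adjoints. We write $\Dom(X)$ and $\sigma(X)$ for the domain and the
spectrum of $X$. If $X$ is self-adjoint, then $X^{\top}$ is self-adjoint on
$\CC\Dom(X)$ and has the same spectrum. Scalars are identified with multiples
of the identity $\one$.

The Schatten classes are denoted by $(\LL^p(\hh),\|\cdot\|_p)$, with
$\LL^{\infty}(\hh)\doteq\Bh$ and $\|\cdot\|_{\infty}\doteq\|\cdot\|_{\op}$. We
use the inequalities
\[
\|X\|_{\op}\leq\|X\|_p\ ,\qquad
\|AXB\|_p\leq\|A\|_{\op}\|X\|_p\|B\|_{\op}\ ,\qquad
\|XY\|_p\leq\|X\|_{2p}\|Y\|_{2p}\ ,
\]
and the density of finite-rank operators in $\LL^p(\hh)$ for $p<\infty$.

A \emph{solution} to (\ref{flow}) on $[0,\tau)$ is a pair $(\Delta,D)$ of
strongly continuous mappings from $[0,\tau)$ to $\Bh$, with initial value
$(0,D_0)$, such that, with $\Up_t\doteq\Up_0+\Delta_t$,
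\begin{equation}
\left\{
\begin{array}{lll}
\partial_t\Delta_t\varphi=16D_tD_t^{\ast}\varphi\ ,&t\in[0,\tau)\ ,
&\varphi\in\hh\ ,\\[2pt]
\partial_tD_t\varphi=-2\left(\Up_tD_t+D_t\Up_t^{\top}\right)\varphi\ ,
&t\in(0,\tau)\ ,&\varphi\in\Dom(\Up_0^{\top})\ .
\end{array}
\right. \label{strong}
\end{equation}
The second equation includes the requirement $D_t\varphi\in\Dom(\Up_0)$.

\subsection{Well-Posedness of the Flow}

No symmetry of $D_0$ is assumed in the first two theorems.

\begin{theorem}[Well-posedness -- Strong topology]
\label{thm-strong}\mbox{}\newline
Let $\Up_0=\Up_0^{\ast}\geq-\mu$ for some $\mu\in\mathbb{R}$, and let
$D_0\in\Bh$. Then (\ref{strong}) has exactly one solution on $\Rz$. Moreover:
\begin{enumerate}
\item[\emph{(i)}] $\Delta_t\geq0$, and $\Delta$ is locally Lipschitz continuous
in norm on $\Rz$.
\item[\emph{(ii)}] $D\in C^1(\Rp;\Bh)$, so $D$ is locally Lipschitz continuous
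on $\Rp$, and $D_t\hh\subseteq\Dom(\Up_0)$ for $t>0$. If $D_0^{\top}=\pm D_0$,
the same relation holds at all times.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{lem-unique} and existence follows from Proposition
\ref{prop-global}. Assertions (i) and (ii) are read off from Equation
(\ref{ansatz}) and Properties (W1)--(W2) below.
\end{proof}

\begin{theorem}[Well-posedness -- Schatten topology]
\label{thm-schatten}\mbox{}\newline
Let $\Up_0$ be as above and $D_0\in\LL^{2p}(\hh)$ with $p\in[1,\infty)$. Then
$(\Delta,D)$ is the unique element of $C(\Rz;\LL^p(\hh)\times\LL^{2p}(\hh))$
with initial value $(0,D_0)$ that satisfies the first equation of
(\ref{strong}) in $\LL^p(\hh)$ for $t\geq0$ and the second in $\LL^{2p}(\hh)$
for $t>0$. Here $D_t\Up_t^{\top}$ stands for its bounded extension.
\end{theorem}

\begin{proof}
See Section \ref{sec-schatten}.
\end{proof}

The case $p=1$ is \cite[Theorem 2.3]{BM}. For $p>1$ the result is obtained in
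\cite[Theorem 3.9]{BM} when $\Up_0$ is bounded.

\subsection{Ellipticity, Spectral Gap and Asymptotics}

For the behavior at large times we assume, as in \cite{BM}, that
\begin{equation}
D_0=\pm D_0^{\top}\in\Bh\ ,\qquad\Up_0=\Up_0^{\ast}\geq-(\mu-\varepsilon)\ ,
\qquad\mu\in\mathbb{R}\ ,\quad\varepsilon>0\ . \label{hyp}
\end{equation}
Since $\Up_t+\mu\geq\varepsilon$ for all $t\geq0$, we can define
\[
\fB_t\doteq D_t(\Up_t^{\top}+\mu)^{-1}D_t^{\ast}\geq0\ ,\qquad
\fD_t\doteq\Up_t-\mu+4\fB_t\ ,\qquad
\zeta(t)\doteq\inf\sigma(\fD_t)\geq-2\mu\ .
\]
The operator $H_t$ of (\ref{H}) is a bounded symmetric perturbation of
$\Up_0\oplus(-\Up_0^{\top})$. It is therefore self-adjoint on
$\Dom(H_0)=\Dom(\Up_0)\oplus\Dom(\Up_0^{\top})$.

\begin{theorem}[Ellipticity as a spectral gap]
\label{thm-gap}\mbox{}\newline
Under (\ref{hyp}), all the operators $H_t$, $t\geq0$, are unitarily equivalent.
If $\mu>0$ then, for each $t\geq0$, one has $\fD_t\geq0$ if and only if
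$\sigma(H_0)\cap(-\mu,\mu)=\emptyset$.
\end{theorem}

\begin{proof}
Combine Lemmata \ref{lem-lax} and \ref{lem-gap} with the spectral theorem.
\end{proof}

\begin{theorem}[Asymptotics of the flow]
\label{thm-asymptotics}\mbox{}\newline
Assume (\ref{hyp}).
\begin{enumerate}
\item[\emph{(i)}] Let $\Up_0$ be bounded. As $t\to\infty$, $D_t$ converges
strongly to $0$, $\Delta_t$ converges strongly to some $\Delta_{\infty}\in\Bh$,
and $\zeta(t)$ has a finite limit $\zeta_{\infty}$. Moreover,
\[
\Up_{\infty}\doteq\Up_0+\Delta_{\infty}\geq\mu+\zeta_{\infty}\geq-\mu\ .
\]
\item[\emph{(ii)}] Let $\mu\neq0$, $\fD_0\geq0$ and $D_0\in\LL^{2p}(\hh)$ with
$p\in[1,\infty]$. Set $\kappa\doteq\max\{1,2\mu/\varepsilon\}$. Then there is
$\Delta_{\infty}\in\LL^p(\hh)$ such that
$\Up_{\infty}\doteq\Up_0+\Delta_{\infty}\geq|\mu|$ and, for all $t\geq0$,
\begin{equation}
\|D_t\|_{2p}\leq\kappa\,\ee^{-4|\mu|t}\|D_0\|_{2p}\ ,\qquad
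\|\Delta_{\infty}-\Delta_t\|_p\leq\frac{2\kappa^2}{|\mu|}\,
\ee^{-8|\mu|t}\|D_0\|_{2p}^2\ . \label{decay}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec-asymptotics}.
\end{proof}

\begin{remark}
\mbox{}\newline
Assertion (i) contains \cite[Theorem 2.5 (i)]{BM}. For $\mu<0$ the condition
$\fD_0\geq0$ holds automatically, because $\fD_0\geq-2\mu$. Hence Assertion
(ii) with $p=\infty$ contains \cite[Theorem 2.5 (ii)]{BM}. With $p=1$ it gives
\cite[Theorem 2.5 (iii)]{BM}.
\end{remark}

\subsection{Application to Quadratic Fermionic Hamiltonians}

For $D_0=-D_0^{\top}$, $H_0$ is the one-particle (Bogoliubov-de Gennes)
operator of the quadratic fermionic Hamiltonian with coefficients $\Up_0$ and
$D_0$. The diagonalization of that Hamiltonian on Fock space, described in
\cite[Section 2.4]{BM}, takes as its input the case $p=1$ of Theorems
\ref{thm-schatten} and \ref{thm-asymptotics} (ii). We do not revisit the Fock
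space argument. Its one-particle counterpart follows at once from our proof.

\begin{corollary}[Block diagonalization]
\mbox{}\newline
Under the hypotheses of Theorem \ref{thm-asymptotics} (ii), there is a unitary
operator $U_{\infty}$ on $\hh\oplus\hh$ such that
$U_{\infty}-\one\in\LL^{2p}(\hh\oplus\hh)$ and
$U_{\infty}H_0U_{\infty}^{\ast}=\Up_{\infty}\oplus(-\Up_{\infty}^{\top})$.
\end{corollary}

\begin{proof}
The unitaries of Lemma \ref{lem-lax} satisfy
$\|\partial_tU_t\|_{2p}\leq8\|D_t\|_{2p}$, which is integrable by
(\ref{decay}). So $U_t-\one$ converges in $\LL^{2p}(\hh\oplus\hh)$. Now let
$t\to\infty$ in $(H_t-i)^{-1}=U_t(H_0-i)^{-1}U_t^{\ast}$, using (\ref{decay})
and the resolvent identity on the left.
\end{proof}

\section{Technical Results and Proofs\label{sec-proofs}}

In Sections \ref{sec-local}--\ref{sec-schatten} we only assume
$\Up_0=\Up_0^{\ast}\geq-\mu$ and $D_0\in\Bh$. We set
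$S_t\doteq\ee^{-2t\Up_0}$, so that $S_t^{\top}=\ee^{-2t\Up_0^{\top}}$.

\subsection{Uniqueness and Local Solution\label{sec-local}}

\begin{lemma}[Uniqueness]
\label{lem-unique}\mbox{}\newline
The system (\ref{strong}) has at most one solution on any interval $[0,\tau)$.
\end{lemma}

\begin{proof}
A solution is locally bounded in norm, by the uniform boundedness principle.
For $\psi\in\Dom(\Up_0)$, $\varphi\in\Dom(\Up_0^{\top})$ and $0<s<t<\tau$,
\[
\partial_s\langle S_{t-s}\psi,D_sS_{t-s}^{\top}\varphi\rangle
=-2\langle S_{t-s}\psi,(\Delta_sD_s+D_s\Delta_s^{\top})
S_{t-s}^{\top}\varphi\rangle\ ,\qquad
\partial_s\langle\psi,\Delta_s\varphi\rangle
=16\langle\psi,D_sD_s^{\ast}\varphi\rangle\ .
\]
Both functions of $s$ are continuous on $[0,t]$ and have bounded derivatives.
Integrate these identities for two solutions $(\Delta,D)$ and
$(\tilde\Delta,\tilde D)$, subtract, and take the supremum over unit vectors
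$\psi,\varphi$. The function
\[
m(t)\doteq\sup_{s\in[0,t]}\big(\|\Delta_s-\tilde\Delta_s\|_{\op}
+\|D_s-\tilde D_s\|_{\op}\big)
\]
then satisfies $m(t)\leq C\int_0^tm(s)\dd s$ on each compact subinterval of
$[0,\tau)$, for some constant $C$. By Gr\"onwall's lemma, $m=0$.
\end{proof}

We construct the solution from a single operator family $W$, by setting
\begin{equation}
D_t\doteq W_tD_0W_t^{\top}\ ,\qquad
\Delta_t\doteq16\int_0^tD_sD_s^{\ast}\dd s\ ,\qquad
\Up_t\doteq\Up_0+\Delta_t\ . \label{ansatz}
\end{equation}
We call $W:[0,\tau)\to\Bh$ a \emph{propagator} for $(\Up_0,D_0)$ if it has the
following two properties:
\begin{enumerate}
\item[(W1)] $W\in C^1((0,\tau);\Bh)$, and both $W_t$ and $W_t^{\ast}$ converge
strongly to $W_0=\one$ as $t\to0^+$.
\item[(W2)] $W_t\hh\subseteq\Dom(\Up_0)$ and $\partial_tW_t=-2\Up_tW_t$ for
$t\in(0,\tau)$, with $\Up_t$ given by (\ref{ansatz}).
\end{enumerate}
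For a propagator, (\ref{ansatz}) is a solution to (\ref{strong}). Indeed, (W1)
makes $D$ and $D^{\ast}$ strongly continuous on $[0,\tau)$, which gives the
first equation. For $t>0$, (W2) yields
\begin{equation}
\partial_tD_t=-2(\Up_tW_t)D_0W_t^{\top}-2W_tD_0(\Up_tW_t)^{\top}
\label{Dprime}
\end{equation}
in norm. This gives the second equation, because the bounded operator
$(\Up_tW_t)^{\top}$ equals $W_t^{\top}\Up_t^{\top}$ on $\Dom(\Up_0^{\top})$.

\begin{lemma}[Local existence]
\label{lem-local}\mbox{}\newline
Let $\|D_0\|_{\op}\leq r$. There is a propagator on $[0,T)$, where $T>0$
depends only on $\mu$ and $r$.
\end{lemma}

\begin{proof}
\underline{Step 1:} For $T\in(0,1]$, let $\Alg$ be the Banach space of all
$F\in C^1((0,T);\Bh)$ such that
\[
\|F\|_{\Alg}\doteq\sup_{0<t<T}
\big(\|F_t\|_{\op}+t\|\partial_tF_t\|_{\op}\big)<\infty\ .
\]
By the product rule, this norm is submultiplicative for the pointwise product.
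It is preserved by adjoints and transposition, and it does not increase when
$F_t$ is replaced by $F_{\theta t}$ with $\theta\in(0,1)$. Write the
convolution of $F,F'\in\Alg$ as
\[
(F\star F')_t\doteq\int_0^tF_{t-s}F'_s\dd s
=t\int_0^1F_{(1-\theta)t}F'_{\theta t}\dd\theta\ .
\]
As a function of $t$, the last integrand has norm at most
$\|F\|_{\Alg}\|F'\|_{\Alg}$ in $\Alg$, for every $\theta$. We may therefore
differentiate under the integral, by dominated convergence. Since
$t\mapsto t\one$ has norm $2T$, we obtain $F\star F'\in\Alg$ and
\begin{equation}
\|F\star F'\|_{\Alg}\leq2T\|F\|_{\Alg}\|F'\|_{\Alg}\ . \label{conv}
\end{equation}
By the spectral theorem, $S\in\Alg$ and
$\|S\|_{\Alg}\leq M\doteq2(1+|\mu|)\ee^{2|\mu|}$.
\medskip

\noindent\underline{Step 2:} For $W\in\Alg$, define $D$ and
$\Delta=16\,\one\star(DD^{\ast})$ by (\ref{ansatz}), and set
\[
\Phi(W)\doteq S-2\,S\star(\Delta W)\ .
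\]
The last term contains two convolutions and five factors $W$, up to adjoints
and transposes. By (\ref{conv}), it is the value at $(W,\ldots,W)$ of a real
$5$-linear mapping of norm at most $k\doteq128Mr^2T^2$. Choose $T$ such that
$5k(2M)^4\leq1/2$. On the closed ball of radius $2M$ in $\Alg$, the mapping
$\Phi$ then has Lipschitz constant at most $1/2$, and
$\|\Phi(W)\|_{\Alg}\leq M+k(2M)^5\leq2M$. So it has a fixed point:
\begin{equation}
W_t=S_t-2\int_0^tS_{t-s}\Delta_sW_s\dd s\ ,\qquad t\in(0,T)\ . \label{mild}
\end{equation}

\noindent\underline{Step 3:} Set $W_0\doteq\one$. Property (W1) holds because
$W\in\Alg$ and $\|W_t-S_t\|_{\op}\to0$ as $t\to0^+$. For $\varphi\in\hh$ and
$0<t<t+\delta<T$, Equation (\ref{mild}) gives
\[
\frac{S_{\delta}-\one}{\delta}W_t\varphi
=\frac{W_{t+\delta}-W_t}{\delta}\varphi
+\frac{2}{\delta}\int_t^{t+\delta}S_{t+\delta-s}\Delta_sW_s\varphi\dd s\ .
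\]
As $\delta\to0^+$, the right-hand side tends to
$(\partial_tW_t+2\Delta_tW_t)\varphi$. Hence $W_t\varphi$ lies in the domain of
the generator $-2\Up_0$ of $S$, and this limit equals $-2\Up_0W_t\varphi$. This
is (W2).
\end{proof}

\subsection{Global Solution\label{sec-global}}

Let $W$ be a propagator on $[0,\tau)$ and suppose that $\Up_t\geq a(t)$ for a
continuous real function $a$. The choice $a=-\mu$ is always possible, since
$\Delta_t\geq0$. If $w:[s,\tau)\to\hh$ is continuous and solves
$\partial_tw_t=-2\Up_tw_t$ for $t>s$, then
$\partial_t\|w_t\|^2\leq-4a(t)\|w_t\|^2$, and so
\begin{equation}
\|w_t\|^2\leq\exp\Big(-4\int_s^ta(x)\dd x\Big)\|w_s\|^2\ . \label{energy}
\end{equation}
Taking $w_t=W_t\varphi$ and $s=0$, we deduce that, for $q\in[1,\infty]$ and
$D_0\in\LL^q(\hh)$,
\begin{equation}
\|D_t\|_q\leq\|W_t\|_{\op}^2\|D_0\|_q
\leq\exp\Big(-4\int_0^ta(x)\dd x\Big)\|D_0\|_q\ . \label{apriori}
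\end{equation}
We use this estimate both for global existence and for the decay of $D$.

\begin{proposition}[Global existence]
\label{prop-global}\mbox{}\newline
There is a propagator for $(\Up_0,D_0)$ on $\Rz$.
\end{proposition}

\begin{proof}
Fix $L>0$ and let $T$ be the time given by Lemma \ref{lem-local} for
$r=\ee^{4|\mu|L}\|D_0\|_{\op}$. It suffices to show that any propagator $W$ on
$[0,\tau)$ with $\tau\leq L$ extends to $[0,\tau+T/2)$. Starting from Lemma
\ref{lem-local}, every $L$ is then exceeded after finitely many extensions.

Pick $s\in(0,\tau)$ with $\tau-s<T/2$. We have $\Up_s\geq-\mu$ and, by
(\ref{apriori}), $\|D_s\|_{\op}\leq r$. So $(\Up_s,D_s)$ has a propagator
$\tilde W$ on $[0,T)$, with associated families
$\tilde D,\tilde\Delta,\tilde\Up$. By Lemma \ref{lem-unique},
$\tilde\Up_{t-s}=\Up_t$ for $t\in[s,\tau)$. Applying (\ref{energy}) to
$w_t=(\tilde W_{t-s}W_s-W_t)\varphi$, we find that $W_t=\tilde W_{t-s}W_s$ on
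$[s,\tau)$. This formula extends $W$ to $[0,s+T)$. For the extension,
(\ref{ansatz}) gives $D_t=\tilde D_{t-s}$ and $\Up_t=\tilde\Up_{t-s}$ on
$[s,s+T)$, so it is again a propagator.
\end{proof}

\subsection{Extension to Schatten Classes\label{sec-schatten}}

\begin{proof}[Proof of Theorem \ref{thm-schatten}]
The bilinear mapping $(A,B)\mapsto AD_0B$ is bounded from $\Bh\times\Bh$ to
$\LL^{2p}(\hh)$. By (W1), $D\in C^1(\Rp;\LL^{2p}(\hh))$ and (\ref{Dprime})
holds in $\LL^{2p}(\hh)$. Next, $W_tXW_t^{\top}\to X$ in $\LL^{2p}(\hh)$ as
$t\to0^+$, for every $X\in\LL^{2p}(\hh)$. For $X$ of rank one this follows from
the strong convergence of $W_t$ and $(W_t^{\top})^{\ast}=\CC W_t\CC$ to $\one$.
The general case follows by linearity and density, as $W$ is locally bounded.
Thus $D\in C(\Rz;\LL^{2p}(\hh))$ and $DD^{\ast}\in C(\Rz;\LL^p(\hh))$. By
(\ref{ansatz}), $\Delta\in C^1(\Rz;\LL^p(\hh))$ with derivative $16DD^{\ast}$.
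Finally, a solution in Schatten norms also solves (\ref{strong}), so it is
unique by Lemma \ref{lem-unique}.
\end{proof}

\subsection{The Spectrum as a Constant of Motion}

From now on we assume (\ref{hyp}). By (\ref{ansatz}), $D_t^{\top}=\pm D_t$, and
therefore
\begin{equation}
D_t^{\ast}=\pm\CC D_t\CC\ ,\qquad
\partial_t\Up_t^{\top}=16(D_tD_t^{\ast})^{\top}=16D_t^{\ast}D_t\ .
\label{sym}
\end{equation}

\begin{lemma}[Isospectrality]
\label{lem-lax}\mbox{}\newline
For all $t\geq0$ one has $H_t=U_tH_0U_t^{\ast}$, where $U$ is the unitary
solution to
\[
\partial_tU_t=G_tU_t\ ,\qquad U_0=\one\ ,\qquad
G_t\doteq4\begin{pmatrix}0&D_t\\ -D_t^{\ast}&0\end{pmatrix}\ .
\]
\end{lemma}

\begin{proof}
The family $G=-G^{\ast}$ is locally bounded on $\Rz$ and norm continuous on
$\Rp$. Its Dyson series $U$ is thus unitary, norm continuous on $\Rz$ and $C^1$
on $\Rp$. For $t>0$ we have $D_t\hh\subseteq\Dom(\Up_0)$ and, by (\ref{sym}),
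$D_t^{\ast}\hh\subseteq\Dom(\Up_0^{\top})$. So $G_t$ maps $\hh\oplus\hh$ into
$\Dom(H_0)$, and on $\Dom(H_0)$ we can multiply out:
\[
G_tH_t-H_tG_t=
\begin{pmatrix}
16D_tD_t^{\ast}&-4(\Up_tD_t+D_t\Up_t^{\top})\\
-4(\Up_t^{\top}D_t^{\ast}+D_t^{\ast}\Up_t)&-16D_t^{\ast}D_t
\end{pmatrix}
=\partial_tH_t\ .
\]
In the last equality, the first row is (\ref{strong}), and the second row is
obtained from the first by conjugation with $\CC$.

The bounded family $H_t-H_0$ is $C^1$ in norm on $\Rp$ and tends strongly to
$0$ as $t\to0^+$. By the resolvent identity, $R_t\doteq(H_t-i)^{-1}$ is
strongly continuous at $0$ and, for $t>0$,
\[
\partial_tR_t=-R_t\big(G_t(H_t-i)-(H_t-i)G_t\big)R_t=G_tR_t-R_tG_t\ .
\]
Hence $U_t^{\ast}R_tU_t$ is constant on $\Rp$, and it equals its strong limit
$R_0$ at $t=0$.
\end{proof}

\subsection{The Ellipticity Condition as a Spectral Gap}

\begin{lemma}[Gap criterion]
\label{lem-gap}\mbox{}\newline
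Let $\mu>0$ and $t\geq0$. Then $\fD_t\geq0$ if and only if
$\|H_tv\|\geq\mu\|v\|$ for all $v\in\Dom(H_0)$.
\end{lemma}

\begin{proof}
We drop the index $t$. Let $J\doteq\one\oplus(-\one)$ and
\[
Q\doteq JH+\mu=
\begin{pmatrix}\Up+\mu&2D\\ -2D^{\ast}&\Up^{\top}+\mu\end{pmatrix}\ ,\qquad
\Sigma\doteq\fD+2\mu=\Up+\mu+4\fB\geq\varepsilon\ .
\]
The operator $Q$ is closed, $Q^{\ast}=JQJ$, and
$\operatorname{Re}\langle v,Qv\rangle\geq\varepsilon\|v\|^2$ on $\Dom(H_0)$.
Thus $\|Qv\|$ and $\|Q^{\ast}v\|$ are both at least $\varepsilon\|v\|$, and $Q$
has a bounded inverse.

If $Q(x,y)=(f,0)$, the second row gives $y=2(\Up^{\top}+\mu)^{-1}D^{\ast}x$, and
the first row becomes $\Sigma x=f$. In the same way, $Q(x,y)=(0,g)$ gives
\[
g=\big(\Up^{\top}+\mu+4D^{\ast}(\Up+\mu)^{-1}D\big)y=\Sigma^{\top}y\ ,
\]
where the last equality uses (\ref{sym}). The diagonal blocks of $Q^{-1}$ are
therefore $\Sigma^{-1}$ and $(\Sigma^{\top})^{-1}$. Since
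$(Q^{-1})^{\ast}=JQ^{-1}J$, the off-diagonal blocks cancel in the real part:
\[
\operatorname{Re}Q^{-1}=\tfrac12\big(Q^{-1}+JQ^{-1}J\big)
=\Sigma^{-1}\oplus(\Sigma^{\top})^{-1}\ .
\]
For $v\in\Dom(H_0)$ and $w\doteq Qv$ we have $JHv=w-\mu v$, and so
\[
\|Hv\|^2-\mu^2\|v\|^2=\|w\|^2-2\mu\operatorname{Re}\langle w,v\rangle
=\big\langle w,(\one-2\mu\operatorname{Re}Q^{-1})w\big\rangle\ .
\]
The vector $w$ ranges over all of $\hh\oplus\hh$, and $\Sigma$ and
$\Sigma^{\top}$ have the same spectrum. So this quantity is non-negative for
all $v$ if and only if $\Sigma\geq2\mu$, that is, $\fD\geq0$.
\end{proof}

\subsection{Asymptotics of the Flow\label{sec-asymptotics}}

We now turn the gap of $H_t$ into a lower bound on $\Up_t$.

\begin{proposition}[Lower bound along the flow]
\label{prop-riccati}\mbox{}\newline
Let $\mu>0$ and $\fD_0\geq0$, and set $c\doteq2\mu/\varepsilon-1>-1$. Then, for
all $t\geq0$,
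\[
\Up_t\geq\mu\,\frac{1-c\,\ee^{-8\mu t}}{1+c\,\ee^{-8\mu t}}
=\frac{h'(t)}{4h(t)}\ ,\qquad\text{where}\quad
h(t)\doteq\frac{\ee^{4\mu t}+c\,\ee^{-4\mu t}}{1+c}\ .
\]
\end{proposition}

\begin{proof}
By the resolvent identity, $Y_t\doteq(\Up_t+\mu)^{-1}$ is norm continuous on
$\Rz$ and $\partial_tY_t=-16Y_tD_tD_t^{\ast}Y_t$ for $t>0$. By Lemma
\ref{lem-gap} at time $0$ and Lemma \ref{lem-lax}, $\|H_tv\|\geq\mu\|v\|$ on
$\Dom(H_0)$. For $v=(Y_t\varphi,0)$ with $\varphi\in\hh$, this reads
\[
\|(\one-\mu Y_t)\varphi\|^2+4\|D_t^{\ast}Y_t\varphi\|^2
\geq\mu^2\|Y_t\varphi\|^2\ .
\]
The terms $\mu^2\|Y_t\varphi\|^2$ cancel, leaving
$\one-2\mu Y_t-\frac14\partial_tY_t\geq0$, which is (\ref{linear}).
Equivalently, $\ee^{8\mu t}(2\mu Y_t-\one)$ is non-increasing. At $t=0$ it is at
most $c$, because $Y_0\leq1/\varepsilon$. Hence
$2\mu Y_t\leq1+c\,\ee^{-8\mu t}$. Since $\Up_t+\mu$ is positive, the spectral
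theorem gives $\Up_t+\mu\geq2\mu/(1+c\,\ee^{-8\mu t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-asymptotics} (ii)]
If $\mu<0$, then $\kappa=1$ and we use (\ref{apriori}) with $a=|\mu|$. If
$\mu>0$, we use it with $a=h'/(4h)$ and get
$\|D_t\|_{2p}\leq\|D_0\|_{2p}/h(t)$. The number $\ee^{-4\mu t}h(t)$ lies between
$1$ and $(1+c)^{-1}=\varepsilon/(2\mu)$, so it is at least $1/\kappa$. This
proves the first inequality of (\ref{decay}) in both cases. Since
$\|D_sD_s^{\ast}\|_p\leq\|D_s\|_{2p}^2$, the integral
$\Delta_{\infty}\doteq16\int_0^{\infty}D_sD_s^{\ast}\dd s$ converges in
$\LL^p(\hh)$, and integration over $[t,\infty)$ gives the second inequality.
Finally, $\Up_{\infty}\geq\Up_t\geq a(t)$ for all $t$, and $a(t)\to|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-asymptotics} (i)]
\underline{Step 1:} By Lemma \ref{lem-lax}, $\|\Up_t\|_{\op}$ and
$2\|D_t\|_{\op}$ are at most $\|H_0\|_{\op}$. The family $\Delta$ is
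non-decreasing and bounded, so it has a strong limit $\Delta_{\infty}$. For
$\varphi\in\hh$,
\[
16\int_0^{\infty}\|D_t^{\ast}\varphi\|^2\dd t
=\langle\varphi,\Delta_{\infty}\varphi\rangle<\infty\ .
\]
The integrand is Lipschitz continuous, because $D_t$ and $\partial_tD_t$ are
uniformly bounded. It therefore tends to $0$. By (\ref{sym}), $D_t\to0$
strongly as well.
\medskip

\noindent\underline{Step 2:} We show that $\zeta$ is monotone. All operators
are bounded here. For $X_t\doteq(\Up_t^{\top}+\mu)^{-1}$ and $t>0$, Equations
(\ref{strong}) and (\ref{sym}) give
\[
(\partial_tD_t)X_tD_t^{\ast}=-2(\Up_t-\mu)\fB_t-2D_tD_t^{\ast}\ ,\qquad
D_t(\partial_tX_t)D_t^{\ast}=-16\fB_t^2\ .
\]
Adding the first identity, its adjoint and the second identity, we recover the
formulas of \cite[Lemma 3.16]{BM}:
\[
\partial_t\fB_t=-2(\fD_t\fB_t+\fB_t\fD_t)-4D_tD_t^{\ast}\ ,\qquad
\partial_t\fD_t=-8(\fD_t\fB_t+\fB_t\fD_t)\ .
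\]
Along any solution to $\partial_tu_t=8\fB_tu_t$ in $\hh$, the number
$\langle u_t,\fD_tu_t\rangle$ is thus constant, while $\|u_t\|$ is
non-decreasing. The mapping $u_0\mapsto u_t$ is a linear bijection of $\hh$, so
\[
\zeta(t)=\inf_{u_0\neq0}\frac{\langle u_0,\fD_0u_0\rangle}{\|u_t\|^2}\ .
\]
If $\fD_0\geq0$, these quotients are non-negative and non-increasing in $t$.
Otherwise the infimum can be restricted to the negative quotients, which are
non-decreasing. In both cases $\zeta$ is monotone and bounded, and it has a
limit $\zeta_{\infty}\geq-2\mu$.
\medskip

\noindent\underline{Step 3:} For any unit vector $\varphi$,
\[
\zeta(t)\leq\langle\varphi,\fD_t\varphi\rangle
\leq\langle\varphi,(\Up_t-\mu)\varphi\rangle
+4\varepsilon^{-1}\|D_t^{\ast}\varphi\|^2\ .
\]
Letting $t\to\infty$, we obtain $\Up_{\infty}\geq\mu+\zeta_{\infty}$.
\end{proof}

\subsection{Illustration in the Scalar Case}

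The one-dimensional flow, also solved in \cite[Section 3.7]{BM}, shows that the
estimates are optimal. Take $\hh=\mathbb{C}$, $\Up_0\in\mathbb{R}$ and
$D_0\neq0$, and choose
\[
\mu\doteq\sqrt{\Up_0^2+4|D_0|^2}\ ,\qquad
\varepsilon\doteq\Up_0+\mu\in(0,2\mu)\ .
\]
Then $\fD_0=0$ and $H_t^2=H_0^2=\mu^2$. The inequalities in the proof of
Proposition \ref{prop-riccati} become equalities, so
\[
\Up_t=\frac{h'(t)}{4h(t)}\ ,\qquad D_t=\frac{D_0}{h(t)}\ .
\]
In particular, $\Up_{\infty}=\mu$ and $\ee^{4\mu t}|D_t|\to\kappa|D_0|$. Hence,
in general, neither the rate $4|\mu|$, nor the constant $\kappa$, nor the bound
$\Up_{\infty}\geq|\mu|$ in Theorem \ref{thm-asymptotics} (ii) can be improved.

\end{document}
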